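# A short proof of Harvey's refinement of the classification of $G$-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey proved that the $G$-spaces over a compact tame orbit space are classified by the connected components of Palais' space of classifying maps. We give a short, elementary proof. Instead of constructing homotopies on the separate strata and making them compatible, we squeeze an existing homotopy along straight lines in a slice until it extends as a constant homotopy. The argument also shows that the space of classifying maps is locally contractible.

## 1. Introduction

### Definitions

Throughout, $G$ is a compact Lie group, $I=[0,1]$, and every metric is denoted by $\rho$. For conjugacy classes of closed subgroups (orbit types), $(H)\le (K)$ means that $H$ is conjugate to a subgroup of $K$. A closed subgroup is never conjugate to a proper subgroup of itself, as one sees by comparing dimensions and numbers of components. We use this fact freely.

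By a *stratified space* we mean just a space $Y$ partitioned into possibly empty *strata* $Y_{(H)}$, indexed by orbit types. Orbit spaces are examples. A map $f\colon Z\to Y$ is *stratified* if it is continuous and $f(Z_{(H)})\subset Y_{(H)}$ for all $(H)$. A *stratified homotopy* is a homotopy through stratified maps. Let $\mathcal C(Z,Y)$ be the space of stratified maps with the compact-open topology. For $Z$ compact and $Y$ metric, this is the topology of the supremum metric.

Let $\mathcal O$ be a finite set of orbit types. An *$\mathcal O$-space* is a locally compact, second countable stratified space $Z$ whose nonempty strata have types in $\mathcal O$, and in which each set $\bigcup_{(K)\le(H)}Z_{(K)}$ is open. Given $d\colon\mathcal O\to\{-1,0,1,\dots\}$, it is an *$(\mathcal O,d)$-space* if $\dim Z_{(H)}\le d((H))$ for all $(H)\in\mathcal O$. Put $Z_{\ge (H)}=\bigcup_{(K)\ge(H)}Z_{(K)}$.

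Following Harvey [H1], call $Z$ *tame* if the following holds. For every union $T$ of sets $Z_{\ge(H)}$ and every open cover $\mathcal U$ of $Z$, there are an open set $O\supset T$ and a stratified homotopy $h_t\colon Z\setminus T\to Z\setminus T$ such that

- $h_0$ is the identity and $h_1(Z\setminus T)\subset Z\setminus O$;
- each track $\{h_t(z):t\in I\}$ lies in a member of $\mathcal U$.

That $h$ is stratified is Harvey's "stratum-preserving requirement", which he phrases as preservation of the filtration by the sets $Z_{\ge(H)}$.

A *$G$-space over $Z$* is a locally compact, second countable $G$-space whose stratified orbit space is identified with $Z$. Two of them are *strongly equivalent* if there is a $G$-homeomorphism between them covering the identity of $Z$. A stratified map $f\colon Z\to X/G$ has the pullback
$$f^*X=\{(z,x)\in Z\times X: f(z)=Gx\}.$$

### Palais' classification

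To $(\mathcal O,d)$ Palais associates the join $J$ of finitely many copies of each $G/H$, $(H)\in\mathcal O$. The numbers of copies depend on $d$ and play no role here. The *reduced join* $E\subset J$ consists of the points $x=\sum t_jx_j$ such that $G_x=G_{x_j}$ for some $j$ with $t_j\neq0$. Put $B=B_{\mathcal O,d}=E/G$.

Like Harvey, we start from the following two theorems of Palais [P, Chapter 2]; see also [B, II.7 and II.9]. We state them for a compact metrizable $(\mathcal O,d)$-space $Z$.

**(P1) Homotopy invariance.** If $X$ is a locally compact, second countable Hausdorff $G$-space and $f,g\colon Z\to X/G$ are stratified homotopic, then $f^*X$ and $g^*X$ are strongly equivalent.

**(P2) Classification.** The assignment $f\mapsto f^*E$ induces a bijection from the path components of $\mathcal C(Z,B)$ to the strong equivalence classes of $G$-spaces over $Z$.

### Results

**Theorem A** (Harvey [H1, Main Theorem]). *Let $\mathcal O$ be finite and let $Z$ be a compact metrizable tame $(\mathcal O,d)$-space. Then the path components of $\mathcal C(Z,B_{\mathcal O,d})$ are open. Consequently $f\mapsto f^*E$ induces a bijection from the connected components of $\mathcal C(Z,B_{\mathcal O,d})$ to the strong equivalence classes of $G$-spaces over $Z$.*

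Openness is what yields Harvey's Covering Sequence Theorem, which is applied to Alexandrov spaces in [H2]. It can fail without tameness [H1, §5], although (P1) and (P2) still hold. Palais' classification by homotopy classes has been extended by Bredon, Ageev and Khan; see [K]. The only earlier proof of Theorem A that I know is Harvey's.

Harvey shows that $\mathcal C(Z,B)$ is locally path-connected. His proof uses a Whitney stratification of $B$, cone-bundle neighbourhoods of whole strata, and controlled relative homotopy theorems for absolute neighbourhood retracts. To reconcile the homotopies on different strata, it constructs a homotopy between homotopies and lifts it through a stratified fibration.

**What is new.** Sections 2–4 prove Theorem A without any of these tools. Besides (P1) and (P2), they use only two textbook facts about orthogonal representations: orbits have slices, and every $G/H$ occurs as an orbit. The gluing of homotopies is replaced by one explicit formula, in Lemma 3.

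Our homotopies depend continuously on the maps they join. Section 5, which is not needed for Theorem A, uses this to strengthen Harvey's local path-connectedness statement.

**Theorem B.** *Under the hypotheses of Theorem A, $\mathcal C(Z,B_{\mathcal O,d})$ is locally contractible: every neighbourhood of a point contains a smaller neighbourhood that contracts to the point inside the larger one. In particular, it is locally path-connected.*

The induction over orbit types, and the concatenation of three homotopies by which tameness is used, come from [H1]. The squeezes defined below are a stratified variant of local equiconnections [D], related to the nearly stratum-preserving deformations of Quinn [Q]. Their use is in the spirit of the Alexander trick.

## 2. Squeezes

Let $Y$ be a stratified metric space and let $y\in Y_{(K)}$. A *squeeze at $y$* consists of a neighbourhood $N$ of $y$ and a uniformly continuous map
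$$N\times N\times I\to Y,\qquad (a,b,s)\mapsto\sigma_s(a,b),$$
with the following properties.

- **(S1)** $\sigma_0(a,b)=b$, and $\sigma_s(a,b)$ lies in the stratum of $b$ for $s<1$.
- **(S2)** If $a\in N\cap Y_{(K)}$, then $\sigma_1(a,b)=a$ and $\sigma_s(a,a)=a$ for all $b$ and $s$.

**Lemma 1.** *Let $V$ be a finite-dimensional orthogonal representation of $G$. Then $V/G$, metrized by the distance between orbits, has a squeeze at every point.*

*Proof.* Let $x\in V$, $K=G_x$ and $W=(T_xGx)^\perp$. Then $W$ is a $K$-invariant linear subspace containing $x$. Let $S$ be a small closed ball about $x$ in $W$. By the slice theorem [B, VI.2], the natural map $G\times_KS\to V$ is a homeomorphism onto a neighbourhood of the orbit $Gx$. Hence $N=S/K$ is a compact neighbourhood of $Gx$ in $V/G$, and $G_v=K_v$ for all $v\in S$.

Let $p$ be the orthogonal projection of $W$ onto the fixed subspace $W^K$. Since $p(x)=x$, we have $p(S)\subset S$. For $u,v\in S$ put
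$$\sigma_s(Gu,Gv)=Gw,\qquad\text{where } w=(1-s)v+s\,p(u)\in S. \tag{1}$$
This is well defined because $p(ku)=p(u)=k\,p(u)$ for $k\in K$. It is continuous on the compact space $N\times N\times I$, hence uniformly continuous.

For $s<1$, an element of $K$ fixes $w$ if and only if it fixes $v$. Thus $G_w=G_v$, which gives (S1). If $Gu$ has type $(K)$, then $K_u=K$, so $p(u)=u$. This gives (S2). ∎

## 3. Close maps are homotopic

**Proposition 2.** *Let $\mathcal O$ be finite and let $Z$ be a compact metric tame $\mathcal O$-space. Let $Y$ be a stratified metric space with a squeeze at every point. Then $\mathcal C(Z,Y)$ is locally contractible.*

Fix $f\in\mathcal C(Z,Y)$, and let $\mathcal C_\delta$ be the open $\delta$-ball about $f$. An *$\varepsilon$-homotopy* on a subset $A\subset Z$ is a stratified homotopy $L_t\colon A\to Y$ with $\rho(L_t(z),f(z))<\varepsilon$ for all $z$ and $t$.

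Call $A$ *good* if for every $\varepsilon>0$ there is $\delta>0$ such that, for each $g\in\mathcal C_\delta$, there is an $\varepsilon$-homotopy $L^g$ from $f|_A$ to $g|_A$, with $L^g_t(z)$ jointly continuous in $(g,z,t)$. The empty set is good. We will show that $Z$ is good.

**Lemma 3.** *If $A$ is good and $D$ is a compact subset of a stratum $Z_{(K)}$, then $A\cup D$ is good.*

*Proof.* We may cover $D$ by finitely many small compact subsets and add them one at a time. So assume that $D\neq\emptyset$ and $f(D)\subset\operatorname{int}N$, where $(N,\sigma)$ is a squeeze at a point of $Y_{(K)}$.

Let $\varepsilon>0$. The set $f(D)$ is compact, $\sigma$ is uniformly continuous, and $\sigma_s(a,a)=a$ for $a\in f(D)$. Hence there is $\eta\in(0,\varepsilon)$ such that
$$\rho(a,f(D))<\eta,\ \ \rho(a,b)<\eta\quad\Longrightarrow\quad a,b\in N\ \text{ and }\ \rho(\sigma_s(a,b),a)<\varepsilon\ \text{ for all } s. \tag{2}$$
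Put $\lambda(z)=\max\{0,\,1-c\,\rho(z,D)\}$, with $c>0$ so large that $\rho(f(z),f(D))<\eta$ on the closed support of $\lambda$. Note that $\lambda^{-1}(1)=D$. For $z\in Z$ and $b\in Y$ with $\rho(b,f(z))<\eta$, define
$$R_s(z,b)=\begin{cases}\sigma_{s\lambda(z)}(f(z),b)&\text{if } z\in\operatorname{supp}\lambda,\\ b&\text{if }\lambda(z)=0.\end{cases}$$
The two formulas are defined on closed sets and agree on their intersection, so $R$ is continuous. It has three properties.

**(a)** $R_0(z,b)=b$ and $\rho(R_s(z,b),f(z))<\varepsilon$. This follows from (S1) and (2).

**(b)** If $b$ lies in the stratum of $f(z)$, then so does $R_s(z,b)$. For $s\lambda(z)<1$ this is (S1). Otherwise $s=1$ and $z\in D$, and the value is $f(z)$ by (S2).

**(c)** If $z_0\in D$, then $R_1(z_0,b)=f(z_0)$, and $R_1(z,b)\to f(z_0)$ as $z\to z_0$, *uniformly in $b$*. Indeed, by uniform continuity $\sigma_{\lambda(z)}(f(z),b)$ is uniformly close to $\sigma_1(f(z_0),b)$, which equals $f(z_0)$ by (S2).

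Since $A$ is good, there are $\delta\le\eta$ and a continuous family of $\eta$-homotopies $L^g$ from $f|_A$ to $g|_A$, for $g\in\mathcal C_\delta$. On $A\cup D$ put
$$M^g_t(z)=\begin{cases}R_1(z,L^g_t(z))&\text{if } z\in A\setminus D,\\ f(z)&\text{if } z\in D.\end{cases}$$
This is jointly continuous in $(g,z,t)$. Continuity is clear when $z$ lies in the relatively open set $A\setminus D$, and it follows from (c) when $z\in D$. Also by (c), we have $M^g_0(z)=R_1(z,f(z))$ and $M^g_1(z)=R_1(z,g(z))$ on all of $A\cup D$. We can therefore concatenate the three homotopies
$$R_t(z,f(z)),\qquad M^g_t(z),\qquad R_{1-t}(z,g(z)).$$
By (a) and (b), the result is an $\varepsilon$-homotopy from $f$ to $g$ on $A\cup D$. It is jointly continuous in $(g,z,t)$. ∎

*Proof of Proposition 2.* List $\mathcal O$ as $(H_1),\dots,(H_m)$, so that $(H_i)<(H_j)$ implies $i<j$. Put
$$U_k=\bigcup_{j\le k}Z_{(H_j)},\qquad T_k=Z\setminus U_k=\bigcup_{j>k}Z_{\ge(H_j)}.$$
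Each $U_k$ is open. We show by induction that it is good, starting from $U_0=\emptyset$.

Suppose that $U_{k-1}$ is good, and let $\varepsilon>0$. Apply tameness to $T_k$ and the cover of $Z$ by the $f$-preimages of open balls of radius $\varepsilon/4$. We obtain an open set $O\supset T_k$ and a stratified homotopy $h_t\colon U_k\to U_k$ with
$$h_0=\mathrm{id},\qquad h_1(U_k)\subset Z\setminus O,\qquad \rho(f(h_t(z)),f(z))<\varepsilon/2.$$
(For $k=m$, take $O=\emptyset$ and $h_t=\mathrm{id}$.)

The set $D=T_{k-1}\setminus O$ is a compact subset of $Z_{(H_k)}$, and $h_1(U_k)\subset U_{k-1}\cup D$. By Lemma 3, $U_{k-1}\cup D$ is good. So there are $\delta\le\varepsilon/2$ and a continuous family of $\varepsilon/2$-homotopies $L^g$ from $f$ to $g$ on $U_{k-1}\cup D$, for $g\in\mathcal C_\delta$. Concatenate
$$f\circ h_t,\qquad L^g_t\circ h_1,\qquad g\circ h_{1-t}.$$
By the triangle inequality, this is an $\varepsilon$-homotopy from $f$ to $g$ on $U_k$. It is jointly continuous in $(g,z,t)$, so $U_k$ is good.

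Thus $Z=U_m$ is good. For each $\varepsilon>0$, the resulting map $(g,t)\mapsto L^g_{1-t}$ contracts some ball $\mathcal C_\delta$ to $f$ inside $\mathcal C_\varepsilon$. ∎

## 4. Proof of Theorem A

Every homogeneous space $G/H$ is $G$-homeomorphic to the orbit of a unit vector in a finite-dimensional orthogonal representation [B, 0.5.2]. Realize the factors of the join $J$, listed with repetition, as such orbits $Ge_j\subset V_j$. Put $V=\bigoplus_jV_j$. The map $\sum t_jx_j\mapsto(t_jx_j)_j$ is an equivariant continuous injection of the compact space $J$ into $V$, hence an embedding.

We may therefore regard $E$ as an invariant subspace of $V$, and $B$ as a stratified subspace of $V/G$. For $f\in\mathcal C(Z,B)$ we then have $f^*E=f^*V$.

By Lemma 1 and Proposition 2, every $g\in\mathcal C(Z,B)$ sufficiently close to $f$ is stratified homotopic to $f$ in $V/G$. By (P1) applied to $V$, the $G$-spaces $g^*E=g^*V$ and $f^*E=f^*V$ are strongly equivalent. By (P2), $g$ lies in the path component of $f$ in $\mathcal C(Z,B)$.

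Hence the path components of $\mathcal C(Z,B)$ are open, and so they are its connected components. Now (P2) gives the stated bijection. ∎

## 5. Complement: proof of Theorem B

By Proposition 2, it suffices to show that $B\subset V/G$ itself has a squeeze at every point. We do this by retracting the segments in (1) onto the join.

Let $C_j=[0,\infty)\cdot Ge_j\subset V_j$. Then
$$J=\Big\{v\in\prod_j C_j:\ \sum_j|v_j|=1\Big\},\qquad E=\{v\in J:\ G_{v_j}=G_v\text{ for some } j\text{ with } v_j\ne0\}.$$
Let $\pi_j$ be the equivariant projection of a tubular neighbourhood of $Ge_j$ onto $Ge_j$. Let $\chi_j\colon V_j\to I$ be a continuous invariant function, supported in that neighbourhood and equal to $1$ on $Ge_j$. For $t\ge0$ and $|u|=1$ put $r_j(tu)=t\,\chi_j(u)\,\pi_j(u)$, read as $0$ where $\chi_j(u)=0$. This defines an equivariant retraction $r_j\colon V_j\to C_j$.

Fix $x\in E$ and take $K$, $W$ and $S$ as in Lemma 1. Choose $i$ with $x_i\neq0$ and $G_{x_i}=K$. Shrink $S$ so that $r_i(w_i)\ne0$ for all $w\in S$. Then
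$$r(w)=\frac{(r_j(w_j))_j}{\sum_j|r_j(w_j)|}$$
defines a continuous $K$-equivariant map $r\colon S\to J$ fixing $S\cap J$ pointwise.

Now let $p$ be the orthogonal projection of $W$ onto the linear span of $E\cap W^K$. This span contains $x$ and is fixed pointwise by $K$. So, exactly as in Lemma 1, the formula
$$\sigma_s(Gu,Gv)=G\,r(w),\qquad w=(1-s)v+s\,p(u),$$
defines a uniformly continuous map $(S/K)\times(S/K)\times I\to J/G$. Moreover $G_w=G_v$ for $s<1$, and $G_w=K$ for $s=1$. We restrict $\sigma$ to the neighbourhood $N=(S\cap E)/K$ of $Gx$ in $B$.

**Claim.** *If $u,v\in S\cap E$, then $r(w)\in E$ and $G_{r(w)}=G_w$.*

It suffices to find $j$ such that $r_j(w_j)\ne0$ and $G_{e_j}$ is conjugate to $G_w$. Indeed, the outer groups in
$$G_w\subset G_{r(w)}\subset G_{r_j(w_j)}$$
are then conjugate, so all three groups are equal.

If $G_w=K$, take $j=i$. Otherwise $s<1$ and $G_w=G_v\subsetneq K$. Since $v\in E$, we can choose $j$ with $v_j\ne0$ and $G_{v_j}=G_v$. The isotropy group of every nonzero vector of $C_j$ is conjugate to $G_v$, so $K$ fixes no such vector. Hence the $j$th coordinate vanishes on $E\cap W^K$, and therefore on $p(u)$. It follows that $w_j=(1-s)v_j$ is a nonzero vector of $C_j$, so $r_j(w_j)=w_j\ne0$. This proves the claim.

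By the claim, $\sigma$ maps $N\times N\times I$ into $B$. Together with $r(v)=v$, the claim also gives (S1). Finally, if $u\in S\cap E$ has type $(K)$, then $u\in E\cap W^K$. Hence $p(u)=u=r(u)$, which gives (S2). ∎
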